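\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\sm}{\setminus}
\newcommand{\bd}{\partial}
\newcommand{\til}{\widetilde}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\newtheorem{corollarymain}[theoremain]{Corollary}

\title[Uniform bounds for periodic disks]{Uniform bounds for periodic disks of surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study periodic open disks, of all periods at once, for a nonwandering homeomorphism homotopic to the identity of a closed surface of genus $g\geq 2$. Assuming only that the set of contractible fixed points is inessential, we find a constant $M$ and at most $3g-3$ disjoint simple closed geodesics such that every lift of a periodic disk either has diameter at most $M$ or lies in the $M$-neighborhood of a single lift of one of these geodesics. No orbit crosses these neighborhoods. It follows that the periodic disks of a map with fully essential dynamics are uniformly bounded, which confirms an expectation of Koropecki and Tal. This was known for maps that are pseudo-Anosov relative to a finite set. We also prove a version for the torus.
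\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Periodic open disks are the topological counterpart of elliptic islands, and it is natural to ask how far they can stretch across a closed orientable surface $S$ of positive genus. The size of an open topological disk $U\subset S$ is measured by its \emph{covering diameter} $\mc D(U)$, the diameter of any of its lifts to the universal covering $\hat S$. A subset of $S$ is \emph{inessential} if it has a neighborhood all of whose loops are contractible in $S$, and \emph{essential} otherwise. It is \emph{fully essential} if its complement is inessential.

Koropecki and Tal proved the following in \cite[Theorem A]{KT18}, extending their work on the torus \cite{KT14}. If $f$ is homotopic to the identity and $\fix(f)$ is inessential, then the $f$-invariant open disks without wandering cross-cuts have uniformly bounded covering diameter. A shorter proof appears in \cite{KLT}. When applied to the iterates of $f$, this theorem gives bounds that depend on the period. An example at the end of \cite{KT18} shows that the dependence cannot always be removed: in it, disks of large period wind more and more around an invariant annulus. On the other hand, Koropecki and Tal expected a uniform bound for area-preserving maps in genus $g\geq 2$ whose rotation set is not contained in a union of $g+1$ proper rational subspaces of $H_1(S,\R)$, which is the setting of \cite[Theorem D]{KT18}.

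Uniform bounds have so far been obtained under stronger hypotheses. For maps of the torus whose rotation set has nonempty interior, they are due to Addas-Zanata \cite{Add} in the area-preserving $C^{1+\alpha}$ case, and to Garc\'ia-Sassi and Tal \cite[Theorem E]{GT24} for nonwandering homeomorphisms. Recently, Garc\'ia-Sassi and Tal \cite[Theorem D]{GT26} treated, in any positive genus, the nonwandering maps homotopic to the identity which are pseudo-Anosov relative to a finite set. All these maps have positive entropy, which is not implied by the hypothesis on the rotation set: an area-preserving flow may have a totally irrational rotation vector.

In this article we show that winding around a closed curve, as in the example, is the only way in which a periodic disk can be large. We call \emph{island} an open topological disk $U$ such that, for some $q\geq 1$, $f^q(U)=U$ and $f^q|_U$ has no wandering points. If $f$ is nonwandering, for instance area-preserving, then every periodic open disk is an island. When $S$ is hyperbolic, $\hat f$ denotes the \emph{natural lift} of $f$, the one commuting with the deck transformations. The \emph{contractible} fixed points of $f$ are the projections of the fixed points of $\hat f$. We write $N_r(m)$ for the closed $r$-neighborhood of a set $m\subset \hat S$.

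\begin{theoremain}\label{th:main}
Let $S$ be a closed orientable hyperbolic surface of genus $g$, and let $f\colon S\to S$ be a homeomorphism homotopic to the identity whose set of contractible fixed points is inessential. There exist $M>0$ and a family $\mc C$ of at most $3g-3$ pairwise disjoint simple closed geodesics such that:
\begin{itemize}
\item[(1)] If $U$ is an island of any period with $\mc D(U)>M$, then each lift of $U$ is contained in $N_M(m)$ for some lift $m$ of an element of $\mc C$.
\item[(2)] If $m$ is a lift of an element of $\mc C$, the set
$$E(m)=\{z\in \hat S: \hat f^n(z)\in N_M(m) \text{ for all } n\in \Z\}$$
separates the two components of $\hat S\sm N_M(m)$. In particular, no orbit of $\hat f$ visits both components.
\item[(3)] If $f$ has no non-contractible periodic points, then $\mc C$ is empty.
\end{itemize}
\end{theoremain}

Note that nothing is assumed about the fixed points of the iterates of $f$. The identity map shows that the hypothesis on fixed points cannot be dropped. The family $\mc C$ cannot be dispensed with either: one may place a copy of the example from \cite{KT18} in a collar of each curve of a pants decomposition, and then $3g-3$ geodesics are needed.

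For nonwandering maps, a nonempty family $\mc C$ forces the dynamics to be reducible.

\begin{theoremain}\label{th:reducible}
Let $S$ be hyperbolic, and let $f\colon S\to S$ be a nonwandering homeomorphism homotopic to the identity such that $\fix(f^n)$ is inessential for all $n>0$. Then either the periodic open disks of $f$ have uniformly bounded covering diameter, or there is an $f$-invariant open set which is essential but not fully essential.
\end{theoremain}

By \cite[Theorem C]{KT18} and the first step of its proof, an area-preserving map with \emph{fully essential dynamics} has the following two properties: $\fix(f^n)$ is inessential for all $n>0$, and every invariant open set is either inessential or fully essential. By \cite[Theorem D]{KT18}, the hypothesis on the rotation set mentioned above implies fully essential dynamics. Thus we obtain the expected bound, in a larger class.

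\begin{corollarymain}\label{cor:fully}
Let $f$ be an area-preserving homeomorphism homotopic to the identity of a closed orientable hyperbolic surface of genus $g$. If $f$ has fully essential dynamics, there is $M>0$ such that $\mc D(U)\leq M$ for every periodic open disk $U$. This holds in particular if the rotation set of $f$ is not contained in a union of $g+1$ proper rational subspaces of $H_1(S,\R)$.
\end{corollarymain}

Finally, we have a version for the torus.

\begin{theoremain}\label{th:torus}
Let $f\colon \T^2\to \T^2$ be a homeomorphism homotopic to the identity such that $\fix(f^n)$ is inessential for all $n>0$. If the islands of $f$ do not have uniformly bounded covering diameter, then there exist $v\in \Z^2\sm\{0\}$, $M>0$ and a lift $\hat h$ of a power of $f$ such that:
\begin{itemize}
\item[(1)] each lift of an island, and each orbit of $\hat h$, lies in some strip of width $M$ parallel to $v$;
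\item[(2)] the rotation set of $\hat h$ is a nondegenerate segment parallel to $v$ containing $0$.
\end{itemize}
\end{theoremain}

By (1), this power of $f$ is annular in the sense of \cite{KT14}. Hence the periodic disks of every nonwandering strictly toral homeomorphism are uniformly bounded, whether or not its rotation set has interior.

We do not consider other isotopy classes. Also, our condition on islands is stronger than the absence of wandering cross-cuts, so we do not recover \cite[Theorem A]{KT18} in its full generality. We use that theorem only in the proof of Theorem \ref{th:reducible}.

The proof of Theorem \ref{th:main} plays two facts against each other. The first, proved in Section \ref{sec:chaotic}, is that an island cannot reach far on both sides of a geodesic carried by a pseudo-Anosov piece of $f$ relative to a finite set. This relies on the rescaled pseudo-distances of Handel \cite{Han} and Fathi \cite{Fat}, an idea which also underlies \cite{GT26}. The second, proved in Section \ref{sec:linking}, is that a long island tends to create such a piece. Its periodic orbit links with many translates of a fixed point, and a theorem of Kra turns this linking into a pseudo-Anosov piece. The use of linking to count translates comes from \cite{KT14,KT18}, and dual functions of transverse curves are used extensively in \cite{LT}. In Section \ref{sec:main} we show by a pigeonhole argument that these two facts leave room only for a cyclic group of deck transformations. Sections \ref{sec:reducible} and \ref{sec:torus} contain the proofs of Theorems \ref{th:reducible} and \ref{th:torus}. Bounded deviations across closed geodesics are studied by other methods in \cite{GuT}; we do not use those results.

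\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:torus}, $S$ and $f$ are as in Theorem \ref{th:main}, $\pi\colon \hat S\to S$ is the universal covering and $G$ is its group of deck transformations. The lift $\hat f$ moves points by at most a constant $L$, and extends as the identity to the circle at infinity.

\subsection{Lines, types and islands}

A \emph{line} is a complete geodesic of $\hat S$. Two lines \emph{cross} if they intersect transversally, and two closed geodesics cross if some of their lifts do. A closed geodesic is simple if and only if it does not cross itself. We use the following standard facts (see \cite{CB,FM}).
\begin{itemize}
\item[(H1)] The stabilizer in $G$ of an axis is cyclic. Distinct axes have no common endpoint, so their $r$-neighborhoods have bounded intersection. A non-cyclic subgroup of $G$ contains two elements with crossing axes.
\item[(H2)] In a torsion-free Fuchsian group, let $t$ be hyperbolic and let $s$ not commute with $t$. As $j\to\infty$, the axes of $t^js$ converge to a geodesic sharing exactly one endpoint with the axis of $t$. Hence, given finitely many closed geodesics, the axis of $t^js$ is a lift of none of them when $j$ is large.
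\end{itemize}

If $\hat f^q(\hat y)=T\hat y$ with $q\geq 1$ and $T\in G$, we say that $T$ is a \emph{type} of the periodic point $y=\pi(\hat y)$. If $T\neq 1$, then $y$ is \emph{non-contractible}, and we call the projection of the axis of $T$ a \emph{periodic geodesic}.

Let $U$ be an island with $f^q(U)=U$, and let $\hat U$ be a lift. Recurrent points of $f^q$ are dense in $U$, and by Brouwer's theorem $U$ contains a fixed point of $f^q$. We define $T_U\in G$ by $\hat f^q(\hat U)=T_U\hat U$. If $T_U\neq 1$, its axis is called the \emph{axis of $\hat U$}; it is a lift of a periodic geodesic. We say that a line $m$ is a \emph{$C$-wall} for $\hat U$ if $\hat U$ is contained in the $C$-neighborhood of one of the two closed half-planes bounded by $m$.

\subsection{Brouwer--Le Calvez foliations}\label{sec:foliation}

By \cite{BCL}, there is an isotopy $(f_t)_{t\in[0,1]}$ from the identity to $f$ with the following property: if $X$ is the set of points fixed by every $f_t$, then no fixed point of $f$ in $S\sm X$ has a trajectory contractible in $S\sm X$. By \cite{LC}, there is then an oriented topological foliation of $S\sm X$ such that each path $(f_t(z))_{t\in[0,1]}$, $z\notin X$, is homotopic in $S\sm X$, with fixed endpoints, to a \emph{transverse} path. This means a path that locally crosses the leaves from left to right. We fix these objects and lift them to $\hat S$. From now on, a \emph{leaf} is a leaf of the lifted foliation of $\hat S\sm \hat X$, where $\hat X=\pi^{-1}(X)\subset \fix(\hat f)$. Note that $X$ is inessential.

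Let $\phi$ be a leaf and $\til\phi$ a lift of $\phi$ to the universal covering of its component of $\hat S\sm \hat X$. Let $\til f$ be the lift of $f$ to this covering given by the isotopy. Then $\til\phi$ separates the covering, with $\til f^{-1}(\til \phi)$ on its left and $\til f(\til\phi)$ on its right. The points whose $\til f$-orbit visits both sides of $\til\phi$ form the union of the iterates of the open strip between $\til f^{-1}(\til\phi)$ and $\til f(\til\phi)$. We denote by $W(\phi)$ the projection of this set to $\hat S$. It is open, connected and $\hat f$-invariant, it contains $\phi$, and $W(T\phi)=TW(\phi)$ for $T\in G$.

\subsection{Dual functions}

For $T\in G$, a \emph{$T$-curve} is a continuous map $\gamma\colon \R\to \hat S$ with $\gamma(t+1)=T\gamma(t)$. For instance, if $\hat f^q(\hat y)=T\hat y$, the full trajectory of $\hat y$ under the lifted isotopy is a $T$-curve, after rescaling time.

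The \emph{dual function} $\delta_\gamma\colon \hat S\sm\gamma\to \Z$ is locally constant and increases by $1$ when $\gamma$ is crossed from right to left. If $T=1$, it is the winding number of the loop $\gamma|_{[0,1]}$. If $T\neq 1$, it is defined by algebraic intersection with $\gamma$, and normalized to be $0$ far to the right of the oriented axis of $T$ and $1$ far to its left. A homotopy of $T$-curves avoiding a point $p$ does not change $\delta_\gamma(p)$. Regarding a $T$-curve as a $T^n$-curve, $n\geq 1$, multiplies $\delta_\gamma$ by $n$ if $T=1$, and does not change it otherwise.

\subsection{Pseudo-Anosov pieces}\label{sec:NT}

Let $P$ be a finite set of periodic points. By the Nielsen--Thurston classification \cite{FM}, some power $F=f^q$ fixes $P$ pointwise and is isotopic relative to $P$ to a map $\Phi$ of the following kind. There are finitely many disjoint \emph{reducing curves} in $S\sm P$, and $\Phi$ preserves each of them and each complementary component. Away from thin collars of the curves, $\Phi$ is the identity or pseudo-Anosov on each component. In the second case we call the component $\Sigma\subset S\sm P$ a \emph{pseudo-Anosov piece}. The \emph{groups of $\Sigma$} are the stabilizers in $G$ of the components of $\pi^{-1}(\Sigma)$.

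The natural lift $\hat\Phi$ is the identity at infinity. It therefore preserves each lift of a reducing curve that is essential in $S$, as well as both of its sides. Consequently it preserves every component of $\pi^{-1}(\Sigma)$ with nontrivial stabilizer.

We say that $P$ is \emph{admissible} if no island disjoint from $X$ contains two points of $P$. A \emph{chaotic group} is a nontrivial group of a pseudo-Anosov piece for some admissible $P$. A \emph{chaotic geodesic} is the projection of the axis of a nontrivial element of a chaotic group.

We use two further results about these pieces.
\begin{itemize}
\item[(P1)] If a loop based at $y$ fills a hyperbolic surface of finite type, then the mapping class that pushes $y$ along the loop is pseudo-Anosov on the surface punctured at $y$. This is Kra's theorem \cite{Kra}; see also \cite[Chapter 14]{FM}.
\item[(P2)] A periodic point of $\Phi$ which is a regular point in the interior of a pseudo-Anosov piece persists, in its Nielsen class, under isotopy relative to $P$ \cite{JG,Boy}. In particular, its types are types of periodic points of $f$.
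\end{itemize}

\section{Chaotic geodesics}\label{sec:chaotic}

\subsection{Two sources of pseudo-Anosov pieces}

\begin{lemma}\label{lem:kra}
Let $X_0\subset X$ be finite, and suppose that $\hat f^q(\hat y)=T\hat y$ and $\hat y\notin \hat X$. Then the trajectory of $\hat y$ is homotopic, through $T$-curves avoiding $\pi^{-1}(X_0)$, to a curve $\eta$ for which there is a subgroup $\Pi\subset G$ such that:
\begin{itemize}
\item[(a)] every $R\in G$ with $R\eta\cap \eta\neq\emptyset$ belongs to $\Pi$; in particular $T\in \Pi$;
\item[(b)] $\Pi$ is trivial, or chaotic, or else $T\neq 1$ and $\Pi$ is cyclic.
\end{itemize}
\end{lemma}

\begin{proof}
Endow $S\sm X_0$ with a complete hyperbolic metric of finite area, and consider the loop described by $y=\pi(\hat y)$ during time $q$. If it is trivial or peripheral in $S\sm X_0$, take for $\eta$ a very small loop, and let $\Pi$ be trivial. Otherwise let $\eta$ be the corresponding lift of its geodesic representative. If this geodesic is simple (possibly run several times), let $\Pi$ be the stabilizer of $\eta$. It is trivial if $T=1$, and cyclic otherwise.

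If the geodesic is not simple, let $\Sigma\subset S\sm X_0$ be the subsurface that it fills, and let $\Pi$ be the stabilizer of the component of $\pi^{-1}(\Sigma)$ containing $\eta$. Then (a) holds. The set $P=X_0\cup\{y\}$ is admissible. Since the isotopy fixes $X_0$, the class of $f^q$ relative to $P$ is the push of $y$ along its loop. By (P1) it has a pseudo-Anosov piece which, after filling the puncture $y$, is isotopic to $\Sigma$. So $\Pi$ is trivial or chaotic.
\end{proof}

The next lemma is a variant of an argument of Llibre and MacKay \cite{LM}; see also \cite{AJ}.

\begin{lemma}\label{lem:cross}
A periodic geodesic $c$ that crosses a periodic geodesic is chaotic. In particular, there are only finitely many non-chaotic periodic geodesics.
\end{lemma}

\begin{proof}
If $c$ is not simple, this follows from the last paragraph of the previous proof, with $X_0=\emptyset$. Otherwise $c$ crosses a periodic geodesic $c'\neq c$. Let $x$ and $y$ be periodic points giving $c$ and $c'$. All periodic points of an island give the same geodesic, so $P=\{x,y\}$ is admissible. Take $\Phi$ as in \S\ref{sec:NT}, and lifts such that $\hat\Phi(\hat x)=T\hat x$ and $\hat\Phi(\hat y)=T'\hat y$, where the axes of $T$ and $T'$ cross.

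Remove from $\hat S$ the lifts of the reducing curves that are essential in $S$. Each remaining component is $\hat\Phi$-invariant. Hence $T$ preserves the component containing $\hat x$, and $T'$ preserves the one containing $\hat y$. Since the axes cross, no removed curve separates these components, so they coincide. Call this component $V$; its stabilizer is not cyclic. The surface $\pi(V)$ consists of one component $\Sigma$ of the decomposition, together with points of $P$ and disks bounded by reducing curves.

Suppose that $\Phi$ is the identity on $\Sigma$. Then on the lift of $\Sigma$ in $V$ the map $\hat\Phi$ agrees with a deck transformation. This transformation commutes with a non-cyclic group, so it is trivial. Thus $\hat x$ is fixed or lies in a bounded invariant disk, contradicting $T\neq 1$. Therefore $\Sigma$ is a pseudo-Anosov piece, and one of its groups contains $T$.

The non-chaotic periodic geodesics are thus simple and pairwise disjoint, which gives the last claim.
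\end{proof}

\subsection{Periodic points carried by a piece}

\begin{lemma}\label{lem:types}
A chaotic group $\Pi$ is generated by types of periodic points of $f$. If $\Pi$ is not cyclic, there are infinitely many periodic geodesics.
\end{lemma}

\begin{proof}
Let $\Pi$ be the stabilizer of a component $\hat\Sigma$ of $\pi^{-1}(\Sigma)$, where $\Sigma$ is a pseudo-Anosov piece. Take a Markov partition for $\Phi|_\Sigma$; its transition graph is strongly connected. Fix a rectangle $B$ and a lift $\hat B\subset \hat\Sigma$. A closed path $w$ in the graph based at $B$ lifts to a chain of rectangles from $\hat B$ to $T_w\hat B$, with $T_w\in \Pi$, and $T_{ww'}=T_wT_{w'}$.

We claim that the $T_w$ generate $\Pi$. Let $Y\subset \hat\Sigma$ be the union of the lifted rectangles that are joined to $\hat B$ by a chain of transitions, each taken in either direction. This set is closed and $\hat\Phi$-invariant. If $Y\neq\hat\Sigma$, its boundary contains a segment of a side of a rectangle. The forward or the backward iterates of this segment project to arbitrarily long leaf segments contained in the finitely many sides of the partition, which is impossible. So every translate $T\hat B$, $T\in \Pi$, is joined to $\hat B$ by such a chain. The claim follows by strong connectedness.

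Each $w$ codes a periodic point of $\Phi$ of type $T_w$. Only finitely many periodic orbits meet the sides of the rectangles, and each has finitely many codes. Given $w$, choose $w'$ such that $w$ and $w'$ are not powers of a common path. For all large $j$, the path $w^jw'$ then codes a point in the interior of a rectangle. By (P2), $T_w^jT_{w'}$ is a type of a periodic point of $f$. Two consecutive values of $j$ show that $T_w$ lies in the group generated by such types. If $\Pi$ is not cyclic, we may choose $T_w$ and $T_{w'}$ that do not commute, and (H2) gives the second claim.
\end{proof}

\subsection{Chaotic geodesics are walls}

\begin{proposition}\label{pro:wall}
For each chaotic geodesic $c$ there is $C>0$ such that every lift of $c$ is a $C$-wall for every lift of every island disjoint from $X$.
\end{proposition}

\begin{proof}
Let $P$, $F$, $\Phi$ and $\Sigma$ be as in \S\ref{sec:NT}, with $P$ admissible, and let $T$ be an element of a group $\Pi$ of $\Sigma$ whose axis $m$ lifts $c$. By equivariance it suffices to consider this lift. Give $S_P=S\sm P$ a complete hyperbolic metric of finite area, realize $\Sigma$ with geodesic boundary, and let $\til S_P$ be the universal covering.

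We recall some standard facts \cite{CB,HT}. The piece $\Sigma$ carries two compactly supported measured geodesic laminations $\Lambda^\pm$, with atomless measures of full support. Every complete geodesic that meets the interior of $\Sigma$ crosses one of them transversally. Each lift $\til F$ of $F$ to $\til S_P$ extends continuously to the circle at infinity. Through this extension it permutes the leaves of the lift of $\Lambda^\pm$, and multiplies their measure by $\lambda^{\pm1}$, where $\lambda>1$. For $a,b\in \til S_P$, let $d^\pm(a,b)$ be the measure of the set of leaves of the lift of $\Lambda^\pm$ that separate $a$ from $b$. These are continuous pseudo-distances, invariant under deck transformations.

\smallskip
\emph{Step 1: islands have bounded $d^\pm$-diameter.}
The map $F$ is isotopic relative to $P$ to a map $\Psi$ preserving $\Lambda^+$. The corresponding lift $\til\Psi$ multiplies $d^+$ by $\lambda$. The function $d^+(\til F(a),\til\Psi(a))$ descends to a continuous function on $S_P$. It vanishes near $P$, where the tracks of the isotopy avoid $\Lambda^+$, so it is bounded. Hence $|d^+(\til F(a),\til F(b))-\lambda d^+(a,b)|$ is bounded, and
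$$D^+(a,b)=\lim_{n\to\infty}\lambda^{-n}d^+(\til F^n(a),\til F^n(b))$$
converges uniformly. It is a continuous pseudo-distance, invariant under deck transformations, and every lift of $F$ multiplies it by $\lambda$. Using $F^{-1}$ and $d^-$ we obtain $D^-$, which every lift of $F$ multiplies by $\lambda^{-1}$. There is $C_0$ such that $|D^\pm-d^\pm|\leq C_0$.

Let $U$ be an island disjoint from $X$, and choose $k\geq 1$ such that $F^k(U)=U$ and the recurrent points of $F^k$ are dense in $U$. Let $\til U\subset \til S_P$ be a component of the preimage of $U\sm P$, and let $F'$ be a lift of $F^k$ preserving $\til U$. By admissibility, $U\sm P$ is a disk or a once-punctured disk. So $F'$ commutes with the stabilizer of $\til U$, and $D^\pm(a,F'(a))$ descends to a continuous function $r^\pm$ on $U\sm P$. It satisfies $r^\pm\circ F^k=\lambda^{\pm k}r^\pm$. Thus it vanishes at recurrent points, and hence everywhere. For $a,b\in \til U$ we deduce that
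$$D^\pm(a,b)=D^\pm(F'(a),F'(b))=\lambda^{\pm k}D^\pm(a,b),$$
so $D^\pm(a,b)=0$. Therefore
\begin{equation}\label{eq:bound}
d^\pm(\til F^j(a),\til F^j(b))\leq C_0\quad\text{for all } a,b\in \til U \text{ and } j\in \Z.
\end{equation}

\smallskip
\emph{Step 2: a closed geodesic in the interior of $\Sigma$.}
The lift $\hat\Phi$ preserves the component of $\pi^{-1}(\Sigma)$ stabilized by $\Pi$, and commutes with $\Pi$. So $\Phi$ induces an automorphism of $\pi_1(\Sigma)$ that projects to the identity of $\Pi$. This automorphism is nontrivial, hence the projection $\pi_1(\Sigma)\to\Pi$ has some $s\neq 1$ in its kernel. Let $t\in \pi_1(\Sigma)$ project to $T$. Then $t$ is hyperbolic and does not commute with $s$. By (H2), for some large $j$ the element $t^js$ is represented by a closed geodesic $\tau$ of $S_P$ lying in the interior of $\Sigma$. It lifts to a $T^j$-curve $\hat\tau\subset \hat S$, which we lift further to a geodesic $\til\tau\subset \til S_P$.

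\smallskip
\emph{Step 3: conclusion.}
Suppose that for each $n$ there is a lift $\hat U_n$ of an island disjoint from $X$ for which $m$ is not an $n$-wall. Then $\hat U_n\sm\pi^{-1}(P)$ contains an arc whose endpoints lie on opposite sides of $m$, at distance greater than $n$ from it. For large $n$ this arc has intersection number $\pm1$ with $\hat\tau$. So it has a lift to $\til S_P$ whose endpoints $a_n,b_n$ are separated by $\til\tau$. Translating along $\til\tau$, we may assume that the geodesic segments $[a_n,b_n]$ meet a fixed compact part of $\til\tau$. The points $a_n$ and $b_n$ leave every compact set, since their projections to $\hat S$ are still far from $m$. After passing to a subsequence, they converge to the two endpoints of a geodesic $\ell$ that meets $\til\tau$.

The geodesic $\ell$ crosses the lift of one of the laminations, say that of $\Lambda^+$. The leaves crossing $\ell$ form a set of measure $\mu>0$. Fix $k\geq 1$. The image of each of these leaves under the action of $\til F^k$ at infinity separates $\til F^k(a_n)$ from $\til F^k(b_n)$ when $n$ is large. By Fatou's lemma,
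$$\liminf_{n\to\infty} d^+(\til F^k(a_n),\til F^k(b_n))\geq\lambda^k\mu.$$
For large $k$ this contradicts \eqref{eq:bound}. The case of $\Lambda^-$ is the same, using $\til F^{-k}$.
\end{proof}

\section{Linking lemmas}\label{sec:linking}

\subsection{The ends of a leaf}

Let $\phi$ be a leaf whose forward half is bounded in $\hat S$. If its $\omega$-limit set meets $\hat X$, choose a point $p^+(\phi)$ in the intersection. Otherwise, by the Poincar\'e--Bendixson theorem, the $\omega$-limit set is a circle leaf. The disk that it bounds meets $\hat X$, and we choose $p^+(\phi)\in\hat X$ in that disk. If the backward half of $\phi$ is bounded, we define $p^-(\phi)$ in the same way. The points $Tp^\pm(\phi)$ are valid choices for the leaf $T\phi$.

\begin{lemma}\label{lem:ends}
Let $\gamma$ be a transverse $T$-curve that meets $\phi$. Then $\delta_\gamma$ is eventually constant along the backward and the forward halves of $\phi$, with values $u^-<u^+$. Moreover, for each sign:
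\begin{itemize}
\item if $T\neq 1$ and $p^\pm(\phi)$ is defined, then $\delta_\gamma(p^\pm(\phi))=u^\pm$;
\item if $T=1$ and $u^\pm\neq 0$, then $p^\pm(\phi)$ is defined and $\delta_\gamma(p^\pm(\phi))=u^\pm$.
\end{itemize}
\end{lemma}

\begin{proof}
The curve $\gamma$ meets no circle leaf, since it would have to cross it in both directions. Near any of its points, $\gamma$ consists of finitely many arcs, each of which is a graph across a flow box. So $\delta_\gamma$ is locally bounded, and by periodicity it is bounded. Along $\phi$, it increases at each intersection with $\gamma$ and is constant in between. This proves the first claim.

If $T=1$ and $u^+\neq0$, the forward half of $\phi$ is bounded, because $\delta_\gamma$ vanishes outside a bounded set. If $p^+(\phi)$ lies in the $\omega$-limit set of $\phi$, then $\delta_\gamma(p^+(\phi))=u^+$, since $\delta_\gamma$ is constant near this point. Otherwise, $\delta_\gamma$ equals $u^+$ on the limit circle. It keeps this value on the enclosed disk, unless $\gamma$ lies inside the disk, in which case $T=1$ and $u^+=0$. The backward half is treated in the same way.
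\end{proof}

\subsection{Transverse curves associated to an island}

\begin{lemma}\label{lem:closing}
Let $\hat U$ be a lift of an island, and let $\hat y\in \hat U$ satisfy $\hat f^q(\hat y)=T_U\hat y$. If $\hat U$ meets $W(\phi)$, then there are $n\geq 1$ and a transverse $T_U^n$-curve $\gamma$ meeting $\phi$ with the following property. For every $p\in \hat X\sm \hat U$, the curve $\gamma$ is homotopic to the trajectory of $\hat y$ through $T_U^n$-curves avoiding $p$.
\end{lemma}

\begin{proof}
Write $T=T_U$. Choose $z\in \hat U\cap W(\phi)$ recurrent for $T^{-1}\hat f^q$. We may replace $z$, $\hat y$ and $\hat U$ by their images under a large negative power of $\hat f^q$. This allows us to assume that a lift $\til z$ lies to the left of $\til\phi$, and that $\til f^k(\til z)$ lies to its right for all large $k$.

Fix a transverse path $\beta$ homotopic to the trajectory from $\hat f^{-1}(z)$ to $z$. Take $n$ large, with $T^{-n}\hat f^{qn}(z)$ very close to $z$. The trajectory from $z$ to $\hat f^{qn-1}(z)$ is homotopic to a transverse path, which meets $\phi$. Its endpoint is very close to the initial point of $T^n\beta$, so a small perturbation of $T^n\beta$ continues it transversally to $T^nz$. Let $\gamma$ be the concatenation of the translates of the resulting path by the powers of $T^n$.

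One period of $\gamma$ is homotopic in $\hat S\sm\hat X$ to the trajectory of $z$ during time $qn$, followed by a short arc in $T^n\hat U$. Now slide $z$ to $\hat y$ along an arc in $\hat U$, and contract the closing arc within the disk $T^n\hat U$. This homotopy avoids $p$. Indeed, the isotopy fixes $\hat X$ pointwise, and if $T\neq 1$ then $U$ is disjoint from $X$.
\end{proof}

\begin{lemma}\label{lem:singular}
If an island $U$ meets $X$, then for each leaf $\phi$ a lift $\hat U$ meets $TW(\phi)$ for at most two elements $T\in G$.
\end{lemma}

\begin{proof}
Take $\hat y\in \hat U\cap \hat X$, so that $T_U=1$ and the trajectory of $\hat y$ is constant. If $\hat U$ meets $TW(\phi)$, Lemma \ref{lem:closing} gives a transverse loop $\gamma$ meeting $T\phi$, with $\delta_\gamma=0$ on $\hat X\sm\hat U$. By Lemma \ref{lem:ends}, one of the points $Tp^\pm(\phi)$ is defined and belongs to $\hat U$. Since $\hat U$ projects injectively, this happens for at most one $T$ for each sign.
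\end{proof}

\subsection{The main linking lemma}

\begin{proposition}\label{pro:linking}
Let $\phi_1,\dots,\phi_r$ be leaves, and let $\hat U$ be a lift of an island disjoint from $X$. There is a subgroup $\Pi(\hat U)\subset G$ containing $T_U$ with the following properties.
\begin{itemize}
\item[(a)] $\Pi(\hat U)$ is trivial, or chaotic, or else $T_U\neq1$ and $\Pi(\hat U)$ is cyclic.
\item[(b)] For each $i$, the set $\{T\in G:\hat U\cap TW(\phi_i)\neq\emptyset\}$ can be divided into at most three classes so that, if $T_1$ and $T_2$ are in the same class and $R=T_1T_2^{-1}$, then either $R\in \Pi(\hat U)$, or $T_U\neq 1$ and the axis of $R$ crosses the axis of $\hat U$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X_0$ be the projection of the set of those points $p^\pm(\phi_i)$ that are defined. Apply Lemma \ref{lem:kra} to a point $\hat y\in \hat U$ with $\hat f^q(\hat y)=T_U\hat y$, to obtain a curve $\eta$ and the group $\Pi(\hat U)$. Then (a) holds.

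Fix $\phi=\phi_i$. For each $T$ such that $\hat U$ meets $TW(\phi)$, choose a curve $\gamma_T$ meeting $T\phi$ as in Lemma \ref{lem:closing}. Let $u_T^-<u_T^+$ be the eventual values of its dual function along $T\phi$. On $\pi^{-1}(X_0)$, the function $\delta_{\gamma_T}$ is equal to $\delta_\eta$ if $T_U\neq 1$, and to a positive multiple of $\delta_\eta$ if $T_U=1$. We assign each $T$ to a class according to a condition that it satisfies in the following lists:
$$
\begin{array}{llll}
\text{if } T_U=1: & u_T^+>0; & u_T^-<0; &\\[2pt]
\text{if } T_U\neq1: & u_T^+>1; & u_T^-<0; & (u_T^-,u_T^+)=(0,1).
\end{array}
$$
Let $T_1,T_2$ be in the same class, and suppose that $R=T_1T_2^{-1}\notin \Pi(\hat U)$. Then $\eta$ and $R\eta$ are disjoint. Let $\epsilon_1$ be the constant value of $\delta_\eta$ on $R\eta$, and let $\epsilon_2$ be that of $\delta_{R\eta}$ on $\eta$. Joining a point $p\notin \eta\cup R\eta$ to this union by a shortest segment, we see that
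\begin{equation}\label{eq:alternative}
\delta_\eta(p)=\epsilon_1\quad\text{or}\quad \delta_{R\eta}(p)=\epsilon_2.
\end{equation}
Note that $\gamma_{T_1}$ and $R\gamma_{T_2}$ both meet the leaf $T_1\phi$. The eventual values of their dual functions along it are $u^\pm_{T_1}$ and $u^\pm_{T_2}$.

Suppose first that $T_U=1$. Neither of the loops $\eta$, $R\eta$ lies in a bounded complementary component of the other, since otherwise $R$ or $R^{-1}$ would map a nonempty compact set into itself. So $\epsilon_1=\epsilon_2=0$. But for one of the two signs, $u^\pm_{T_1}$ and $u^\pm_{T_2}$ are both nonzero. By Lemma \ref{lem:ends}, the point $p=T_1p^\pm(\phi)$ is defined and violates \eqref{eq:alternative}. So this case does not occur.

Hence $T_U\neq 1$. Let $A$ be its oriented axis. If $RA=A$, then $R^k\eta=\eta$ for some $k\neq 0$. This is impossible: by Brouwer's lemma \cite{Bro}, a compact arc disjoint from its image under $R$ is disjoint from its images under all nonzero powers of $R$. The lines $A$ and $RA$ do not cross either, because $\eta\cap R\eta=\emptyset$. So they are disjoint and have no common endpoint. Moreover, $\epsilon_1$ is $1$ or $0$ according to whether $RA$ is to the left or to the right of $A$, and similarly for $\epsilon_2$ with the two lines exchanged. We claim that, for each sign,
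\begin{equation}\label{eq:ends}
u^\pm_{T_1}=\epsilon_1\quad\text{or}\quad u^\pm_{T_2}=\epsilon_2.
\end{equation}
If the corresponding half of $T_1\phi$ is bounded, this is \eqref{eq:alternative} at the point $T_1p^\pm(\phi)$. Suppose that it is unbounded. Let $H_1$ be the half-plane bounded by $A$ that does not contain $RA$, and $H_2$ the one bounded by $RA$ that does not contain $A$. For large $\rho$, we have $\delta_{\gamma_{T_1}}=\epsilon_1$ outside $N_\rho(H_1)$ and $\delta_{R\gamma_{T_2}}=\epsilon_2$ outside $N_\rho(H_2)$. Since $N_\rho(H_1)\cap N_\rho(H_2)$ is bounded, \eqref{eq:ends} follows.

As $\epsilon_1,\epsilon_2\in\{0,1\}$, the first two classes are excluded by \eqref{eq:ends}. For the third class, \eqref{eq:ends} says that one of $\epsilon_1,\epsilon_2$ is $0$ and the other is $1$. This means that $R$ or $R^{-1}$ maps the left half-plane of $A$ strictly into itself. Therefore the axis of $R$ crosses $A$.
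\end{proof}

\section{Long islands: proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{A finite family of walls}

\begin{lemma}\label{lem:periodic-wall}
Let $c$ be a periodic geodesic which is not chaotic. There is $C>0$ such that, if $\hat U$ is a lift of an island disjoint from $X$, then every lift of $c$ is either a $C$-wall for $\hat U$ or the axis of $\hat U$.
\end{lemma}

\begin{proof}
It suffices to consider one lift $m$ of $c$. Choose $\hat x$ with $\hat f^p(\hat x)=T\hat x$, where $T$ has axis $m$, and let $\phi$ be the leaf through $\hat x$. The open connected set $W(\phi)$ contains the orbit of $\hat x$, so it contains a path $Z$ from $\hat x$ to $T^4\hat x$. Choose $C$ with $Z\subset N_C(m)$. For each $i\in\{0,1,2,3\}$, the curve $\bigcup_{j\in \Z}T^{4j+i}Z$ separates the two components of $\hat S\sm N_C(m)$.

If $m$ is not a $C$-wall for $\hat U$, then $\hat U$ meets these four curves. Hence it meets $T^jW(\phi)$ for four different values of $j$. Apply Proposition \ref{pro:linking} to $\phi$. Two of these four powers of $T$ lie in the same class, and their quotient $R\neq 1$ has axis $m$. By Lemma \ref{lem:cross}, $m$ does not cross the axis of $\hat U$, so $R\in \Pi(\hat U)$. This group is not chaotic, because $c$ is not. So it is cyclic and contains $T_U\neq 1$, and $m$ is the axis of $\hat U$.
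\end{proof}

A finite family of closed geodesics has a \emph{support}: the union of its isolated simple members and of the subsurfaces with geodesic boundary filled by the other members. As the family grows, its support can increase only a bounded number of times. So some finite family of chaotic geodesics has a support containing all chaotic geodesics. Add to this family the finitely many non-chaotic periodic geodesics, and call the result $\mc A$. It has the following property:
\begin{quote}
$(*)$ A closed geodesic that crosses no element of $\mc A$ crosses no chaotic geodesic and no periodic geodesic.
\end{quote}
Let $\mc L$ be the set of lifts of elements of $\mc A$. Let $C$ be a constant for which Proposition \ref{pro:wall} or Lemma \ref{lem:periodic-wall} holds for each element of $\mc A$.

Let $\mc C_0$ be the set of geodesics that are chaotic or periodic and cross no element of $\mc A$. By $(*)$, they are simple and pairwise disjoint, so there are at most $3g-3$ of them.

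\subsection{Long islands follow a single line}

\begin{proposition}\label{pro:dichotomy}
There is $M_0>0$ such that every lift $\hat U$ of an island either has diameter at most $M_0$, or is contained in $N_{M_0}(m)$ for some lift $m$ of an element of $\mc C_0$.
\end{proposition}

\begin{proof}
Since $X$ is closed and inessential, there is a closed topological disk $Q\subset\hat S$ with $\pi(Q)=S$ and $\bd Q\cap \hat X=\emptyset$ (see the preliminaries of \cite{KT18}). Fix $o\in Q$, and cover $\bd Q$ by finitely many sets $W(\phi_1),\dots,W(\phi_r)$. We may assume that $\diam \hat U>\diam Q$. Let
$$\mc T=\{T\in G:\hat U\cap TQ\neq\emptyset\}.$$
For each $T\in\mc T$, we can choose a point $z_T\in \hat U\cap T\bd Q$ and an index $i(T)$ with $z_T\in TW(\phi_{i(T)})$. We regard $\mc T$ as a graph, joining $T$ to $T'$ when $TQ$ meets $T'Q$. It is connected, because $\hat U$ is connected and the translates of $Q$ form a locally finite cover.

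If $U$ meets $X$, Lemma \ref{lem:singular} gives $\#\mc T\leq 2r$, and $\diam\hat U\leq 2r\diam Q$. So assume that $U$ is disjoint from $X$.

\smallskip
\emph{Choosing sides.} We record on which side of each line of $\mc L$ the island lies, as in Sageev's construction \cite{Sag}. An \emph{orientation} is a function $\omega$ assigning to each $m\in\mc L$ one of the two closed half-planes that it bounds. The group $G$ acts on orientations by $(R\omega)(m)=R\,\omega(R^{-1}m)$.

Call $\hat U$ \emph{exceptional} if $T_U\neq1$ and its axis $A$ projects to a non-chaotic geodesic. Every $m\in \mc L$ is a $C$-wall for $\hat U$, except possibly the line $A$ in the exceptional case. For each $m$ other than this exceptional line, fix a half-plane bounded by $m$ whose $C$-neighborhood contains $\hat U$. If $\hat U$ is not exceptional, this defines an orientation, which we call $\omega_T$ for every $T\in\mc T$. If $\hat U$ is exceptional, we complete it to an orientation $\omega_T$ by assigning to $A$ a half-plane that contains $z_T$.

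Thus $\omega_T$ takes at most two values as $T$ varies. Every half-plane $\omega_T(m)$ comes within distance $C'=C+\diam Q$ of $To$. It follows that $T^{-1}\omega_T$ assigns to each line at distance greater than $C'$ from $o$ the half-plane containing $o$. Only finitely many lines of $\mc L$ are closer to $o$, so $T^{-1}\omega_T$ belongs to a finite set that does not depend on $\hat U$.

\begin{claim}\label{cl:axis}
If $R\neq1$ preserves some $\omega_T$, then its axis crosses no line of $\mc L$.
\end{claim}
Indeed, if the axis crosses $m\in \mc L$, the half-planes $\omega_T(R^km)=R^k\omega_T(m)$ leave every compact set as $k\to+\infty$ or as $k\to-\infty$. But they all come within distance $C'$ of $To$.

\smallskip
\emph{Colors.} The \emph{color} of $T\in\mc T$ consists of four data: the index $i(T)$; the class of $T$ given by Proposition \ref{pro:linking} for this index; which of the at most two orientations $\omega_T$ is; and the orientation $T^{-1}\omega_T$. The number of colors is at most a constant $k$ independent of $\hat U$. Let $\Gamma$ be the group generated by the elements $T_1T_2^{-1}$, where $T_1,T_2\in \mc T$ have the same color.

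\begin{claim}\label{cl:cyclic}
The group $\Gamma$ is trivial, or it is cyclic and its axis is a lift of an element of $\mc C_0$.
\end{claim}
Each generator $R=T_1T_2^{-1}\neq 1$ preserves $\omega_{T_1}=\omega_{T_2}$. By Claim \ref{cl:axis} and $(*)$, its axis does not cross the axis of $\hat U$. So $R\in \Pi(\hat U)$ by Proposition \ref{pro:linking}, and $\Gamma\subset \Pi(\hat U)$.

Suppose that $\Pi(\hat U)$ is not chaotic and $\Gamma$ is nontrivial. Then $\Gamma$ is cyclic and its axis is the axis of $\hat U$. This line projects to a periodic geodesic, and it crosses no line of $\mc L$ by Claim \ref{cl:axis} applied to one of the generators.

Suppose now that $\Pi(\hat U)$ is chaotic. Since it contains $T_U$, the lift $\hat U$ is not exceptional. So there is only one orientation $\omega_T$, and all of $\Gamma$ preserves it. The axis of each nontrivial element of $\Gamma$ therefore projects to a chaotic geodesic which crosses no element of $\mc A$, that is, to an element of $\mc C_0$. In particular no two of these axes cross, and $\Gamma$ is trivial or cyclic by (H1). This proves Claim \ref{cl:cyclic}.

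\smallskip
\emph{Conclusion.} If $\#\mc T\leq k$, then $\diam \hat U\leq k\diam Q$. Otherwise $\Gamma$ is nontrivial; let $m$ be its axis. Any $T_0\in\mc T$ belongs to a connected subgraph with $k+1$ vertices, and two of these vertices, $T_1\neq T_2$, have the same color. The element $T_1T_2^{-1}\in \Gamma$ moves $T_2o$ by at most $(k+1)\diam Q$. Translation lengths of nontrivial elements of $G$ are bounded below, so the distance from $T_2o$ to $m$ is bounded by a constant depending only on $S$, $Q$ and $k$. The same is then true of every point of $T_0Q$. Since these sets cover $\hat U$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proofA}

Let $\mc C$ be the set of $c\in\mc C_0$ such that, for a lift $m$ of $c$, the lifts of islands contained in $N_{M_0}(m)$ do not have uniformly bounded diameter. Since $\mc C_0$ is finite, part (1) holds for some $M\geq M_0$. Part (3) follows from Lemma \ref{lem:types}, because every element of $\mc C$ is periodic or chaotic.

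To prove (2), let $m$ be a lift of $c\in \mc C$, and let $T$ generate its stabilizer. Take lifts of islands $\hat U_n\subset N_{M_0}(m)$ with $\diam \hat U_n\to\infty$. For fixed $j\in \Z$, the sets $\hat f^j(\hat U_n)$ are lifts of islands, their diameters tend to infinity, and they lie in $N_{M_0+|j|L}(m)$. The intersections of this neighborhood with the sets $N_{M_0}(m')$, where $m'\neq m$ is a lift of an element of $\mc C_0$, have uniformly bounded diameter. So Proposition \ref{pro:dichotomy} gives
\begin{equation}\label{eq:stay}
\hat f^j(\hat U_n)\subset N_{M_0}(m)\quad\text{for all large } n.
\end{equation}

Let $\beta$ be a compact path joining the two components of $\hat S\sm N_M(m)$. Any connected subset of $N_M(m)$ of sufficiently large diameter meets $T^i\beta$ for some $i$. Hence, for each $J$, \eqref{eq:stay} shows that $\beta$ contains a point $z$ with $\hat f^j(z)\in N_M(m)$ for all $|j|\leq J$. By compactness, $\beta$ meets the closed set $E(m)$, as required.

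The two components of $\hat S\sm N_M(m)$ thus lie in different components of $\hat S\sm E(m)$. Each of the latter two is invariant, since $E(m)$ is invariant and $\hat f$ moves points by at most $L$. \qed

\section{Fully essential dynamics: proof of Theorem \ref{th:reducible}}\label{sec:reducible}

Assume that the periodic open disks are not uniformly bounded, so that there is some $c\in\mc C$. We look for an invariant open set that is essential but not fully essential.

We will use the following remark twice. If $O\subset S$ is an inessential invariant open set, then each component of $O$ is periodic, because $f$ is nonwandering. Filling its holes gives a periodic open disk, whose lifts are bounded by \cite[Theorem A]{KT18} applied to a power of $f$.

The sets $E(m')$, where $m'$ ranges over the lifts of $c$, form a locally finite family of closed invariant sets. Their projection $Y$ is compact and invariant. By Theorem \ref{th:main}(2), every loop whose geodesic representative crosses $c$ meets $Y$, so $S\sm Y$ is not fully essential. If $S\sm Y$ is essential, we are done. From now on we assume that it is inessential.

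\begin{claim}\label{cl:only}
The geodesic $c$ is periodic, it is the only periodic geodesic, and every chaotic group is cyclic.
\end{claim}

\begin{proof}
Let $\hat f^p(\hat x)=R\hat x$ with $R\neq1$. If $\hat x\in E(m')$, then the axis of $R$ is $m'$. Otherwise $\hat x$ lies in a bounded component $V$ of $\hat S\sm\pi^{-1}(Y)$, and $\hat f^p(V)=RV$. A point of $\bd V$ belongs to some $E(m')$ and its orbit follows the axis of $R$, so again this axis is $m'$. Thus there is no periodic geodesic other than $c$. The remaining assertions follow from Lemma \ref{lem:types}, since $c$ is periodic or chaotic.
\end{proof}

Fix a lift $m$ of $c$ and a generator $T$ of its stabilizer. Let $\Omega$ be the set of points $z\in \hat S$ such that:
\begin{itemize}
\item $z\notin E(m')$ for every lift $m'\neq m$ of $c$;
\item for some leaf $\phi$, we have $z\in T^jW(\phi)$ for at least four integers $j$.
\end{itemize}
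This set is open, and it is invariant under $\hat f$ and $T$.

\begin{claim}\label{cl:disjoint}
If $R\notin\langle T\rangle$, then $R\Omega\cap \Omega=\emptyset$.
\end{claim}

\begin{proof}
A point of the intersection lies in no set $E(m')$. So it projects into $S\sm Y$, and it belongs to a lift $\hat U$ of an island. There are leaves $\phi$ and $\phi'$ such that $\hat U$ meets $T^jW(\phi)$ for four values of $j$, and $RT^jW(\phi')$ for four values of $j$. By Lemma \ref{lem:singular}, $U$ is disjoint from $X$. Apply Proposition \ref{pro:linking} to $\phi$ and $\phi'$. The axis of $\hat U$, if there is one, is a lift of the simple geodesic $c$, so it crosses neither $m$ nor $Rm$. Hence $\Pi(\hat U)$ contains nontrivial powers of both $T$ and $RTR^{-1}$. Such a group is not cyclic, so it is chaotic, contradicting Claim \ref{cl:only}.
\end{proof}

It follows that $\pi(\Omega)$ is an invariant open set which is not fully essential. It remains to show that it is essential. We first note that
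\begin{equation}\label{eq:recurrent}
\text{if } p\geq1,\ a\neq0 \text{ and } w \text{ is recurrent for } T^{-a}\hat f^p, \text{ then } w\in \Omega.
\end{equation}
Indeed, the orbit of $w$ accumulates at an endpoint of $m$. So $w$ belongs neither to $\hat X$ nor to $E(m')$ for $m'\neq m$. If $\phi$ is the leaf through $w$, then $T^{-an}\hat f^{pn}(w)\in W(\phi)$ for infinitely many $n$. For these $n$ we have $w\in T^{an}W(\phi)$, by the invariance of $W(\phi)$.

By Claim \ref{cl:only} there is a point $\hat x$ with $\hat f^p(\hat x)=T^a\hat x$ and $a\neq 0$. It belongs to $\Omega$ by \eqref{eq:recurrent}. Let $V$ be its component in $\Omega$. If $\pi(\Omega)$ were inessential, $V$ would be bounded. Then $\bd V$ would be a nonempty compact set invariant under $T^{-a}\hat f^p$, so it would contain a recurrent point of this map. By \eqref{eq:recurrent} this point would lie in $\Omega$, which is impossible for a boundary point of a component of an open set. This proves Theorem \ref{th:reducible}, and with it Corollary \ref{cor:fully}. \qed

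\section{The case of the torus: proof of Theorem \ref{th:torus}}\label{sec:torus}

We reduce to genus two by means of a branched covering. Since $f$ has islands, it has a periodic point. So some power $h$ of $f$ has a lift $\hat h$ with a fixed point $\hat p$. Composing with translations, we obtain an isotopy from the identity to $h$ which fixes the projection $p$ of $\hat p$, and which lifts to an isotopy from the identity to $\hat h$.

The point $p$ has two preimages in the torus $\R^2/(2\Z\times\Z)$. Let $S$ be a double covering of this torus branched at these two points, and let $\sigma\colon S\to \T^2$ be the composite projection. Then $S$ has genus two, and we give it a hyperbolic metric. The isotopy lifts to an isotopy of $S$ from the identity to a homeomorphism $h_S$.

A disk in $\T^2$ lifts to two disks in the intermediate torus, each containing at most one branch point. So each component of its preimage under $\sigma$ is a disk, mapped with degree at most two. Since $\fix(h)$ lies in a disk, $\fix(h_S)$ is inessential. Also, the components of the preimage of an island of $f$ are islands of $h_S$, because recurrent points lift to recurrent points. Thus Theorem \ref{th:main} applies to $h_S$ and to these disks.

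The map $\sigma$ lifts to a map $\hat\sigma\colon \hat S\to\R^2$ which is equivariant for a homomorphism $\psi\colon G\to\Z^2$ and satisfies $\hat\sigma\circ\hat h_S=\hat h\circ\hat\sigma$. It sends lifts of the disks just described onto lifts of islands of $f$. It also sends sets of diameter at most $M$ to sets of uniformly bounded diameter. Let $m$ be a lift of some $c\in\mc C$, and let $T$ generate its stabilizer. Then $\hat\sigma(N_M(m))$ is bounded if $\psi(T)=0$. Otherwise it lies in a closed strip $B$ parallel to $v=\psi(T)$.

The islands of $f$ are not uniformly bounded, so for some $c\in \mc C$ there are lifts of islands $\hat U_n\subset N_{M_0}(m)$ with $\diam\hat\sigma(\hat U_n)\to\infty$. Necessarily $v\neq0$. By \eqref{eq:stay}, for each $j$ the set $\hat h^j(\hat\sigma(\hat U_n))$ lies in $B$ when $n$ is large. As in \S\ref{sec:proofA}, it follows that the set of points whose $\hat h$-orbit stays in $B$ separates the two sides of $B$, and that no orbit visits both sides. The same holds for the integer translates of $B$. Hence each orbit of $\hat h$ lies in a strip of uniformly bounded width parallel to $v$, and the rotation set of $\hat h$ is contained in $\R v$.

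The geodesic $c$ is periodic or chaotic for $h_S$, and $\psi(T)\neq0$. By Lemma \ref{lem:types}, $h_S$ has a periodic point with a type outside the kernel of $\psi$. Its projection is a periodic point of $h$ with nonzero rotation vector. The rotation set of $\hat h$ is compact and convex \cite{MZ} and contains $0$, so it is a nondegenerate segment parallel to $v$. This proves (2).

In particular, the direction of $v$ is the same for every $c\in\mc C$ along which the islands of $f$ have unbounded size. The remaining islands are uniformly bounded, and (1) follows after enlarging $M$. \qed

\end{document}
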